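# The Limits of Welfarism Are the Limits of Proportional Approval Voting

Claude

*Autonomous unpublished manuscript*

**Abstract.** A committee rule is *welfarist* if it maximizes some function of the voters' utilities. Thiele's Proportional Approval Voting (PAV) is the best-known example. Earlier work has shown, one axiom at a time, that some forms of proportionality are out of reach for welfarist rules. We determine where the boundary lies.

Consider any welfarist rule that gives parties their lower quota, as every rule satisfying proportional justified representation does. Its objective need not be additive, symmetric, or monotone. We prove that in suitable large elections the rule makes the same choices as PAV. It follows that PAV satisfies every *local* axiom that any such rule satisfies, where the local axioms include the justified representation axioms, the core, and their approximations. The attainable local axioms are exactly the consequences of one inequality, bounded PAV improvement.

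We also prove the conjecture of Peters and Skowron that no welfarist rule is priceable, and we show that anonymous proportional welfarist rules fail committee monotonicity and are NP-hard to compute. Finally, up to tie-breaking, PAV is the only homogeneous welfarist extension of the D'Hondt method whose objective does not depend on the committee size.

## 1 Introduction

When Thorvald Thiele turned to elections in 1895, he treated them as an optimization problem. Each voter approves some candidates, a voter with $u$ approved winners has satisfaction $1+\frac12+\dots+\frac1u$, and the $k$ candidates giving the largest total satisfaction are elected. This rule is now called *Proportional Approval Voting* (PAV).

Thiele's formula involves two decisions. The first is to judge a committee by the voters' utilities alone. The second is to combine these utilities by adding harmonic numbers. Peters and Skowron (2020) call a rule *welfarist* if it follows the first decision. This is a very large class, since any function of the utility vector may serve as the objective.

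PAV offers strong proportionality guarantees, but it misses others. Which of its failures come from welfarism, and which come from the harmonic numbers? We show that, for the axioms that protect groups of voters, all of them come from welfarism. No other proportional objective does better.

### An example

Twenty voters elect five candidates, so four voters make up the quota for one seat. Each voter approves the list of one party.

| party | voters | candidates | seats in (a) | seats in (b) |
|---|---|---|---|---|
| large | 8 | 2 | 1 | 2 |
| three small ones | 3 each | 1 each | 1 each | 1 each |
| a fourth small one | 3 | 1 | 1 | 0 |

The large party has two quotas, so a proportional rule must reject (a) in favor of a committee like (b). A welfarist rule has thereby revealed something about its objective. It is willing to take the only representative from three voters in order to give a second one to eight voters. It must make the same comparison in every election where these two utility vectors are available.

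The example scales. With a large party of $2Q$ voters and $Q$ small parties of $Q-1$ voters, we find that $2Q$ second representatives outweigh $Q-1$ first ones. A similar election shows that $Q$ first representatives outweigh $2Q-1$ second ones. So the exchange rate is close to two for one, which is Thiele's rate.

Each of these comparisons concerns one particular utility vector, and a non-additive objective could use other rates elsewhere. Our main technical step shows that such comparisons are forced throughout a large region of utility vectors, and that they can be chained together.

### Welfarism and proportionality

**Additive objectives.** Among rules that add up a fixed function of each voter's utility, only PAV satisfies extended justified representation (EJR; Aziz et al., 2017), and only PAV satisfies lower quota (Brill, Laslier, and Skowron, 2018). Lackner and Skowron (2021) characterize PAV using a consistency axiom, which leads to an additive objective. We assume neither additivity nor consistency. For private goods, Yuen and Suksompong (2023) took the analogous step when they characterized maximum Nash welfare among general welfarist rules.

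**General objectives.** Peters and Skowron (2020) proved that no welfarist rule satisfies laminar proportionality or the core, and that no Pareto-optimal one is priceable. Each proof constructs elections that force contradictory comparisons between utility vectors. We build on that idea. They conjectured that Pareto-optimality can be dropped from the last result. Recent papers still quote it with this assumption (Gölz and Yaghoubizade, 2026; Baychkov, 2026).

The core is now known to be non-empty, by a proof that optimizes over payments as well as committees (Becker, Greger, and Peters, 2026). Gölz and Yaghoubizade (2026) ask whether the PAV score is fundamental to proportionality or is only one route to it among many. Our results answer this question for welfarist rules.

### Summary of our main results

We call a welfarist rule *proportional* if it gives parties their lower quota on party-list profiles. We show that any profile can be copied and padded so that every such rule follows PAV in all but a bounded number of the copies (Theorem 1).

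This leads to our main result (Theorem 2). An axiom is *local* if a violation remains a violation when the election is embedded in a larger one with the same quota. For every local axiom, the following are equivalent:

- some proportional welfarist rule satisfies it;
- PAV satisfies it;
- it holds whenever no unelected candidate would raise the PAV score by $n/k$ or more.

So a question about all welfarist rules reduces to a check of one inequality. Theorem 1 also settles several properties that are not local. Table 1 collects the consequences.

| property | attainable by a proportional welfarist rule? | reference |
|---|---|---|
| any local axiom | exactly if PAV satisfies it | Theorem 2 |
| FJR, FPJR, core | no | Corollary 1 |
| priceability, even approximately | no | Theorem 3 |
| committee monotonicity | no, for anonymous rules | Theorem 4 |
| polynomial-time computation | no, for anonymous rules, unless P = NP | Theorem 5 |

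*Table 1: What proportional welfarist rules can achieve.*

Finally, under stronger assumptions, agreement with PAV holds in every election (Theorem 6).

## 2 The Model and Definitions of Rules

We write $[j]=\{1,\dots,j\}$.

### 2.1 Elections and preferences

A *profile* $P$ consists of a set $C$ of candidates and ballots $A_1,\dots,A_n\subseteq C$. Ballots may be empty. The voters approving $c$ form the set $N(c)$. The profile $tP$ arises by replacing every voter with $t$ clones.

An *election* is a pair $(P,k)$ with $1\le k\le |C|$, and its *quota* is $n/k$. A *committee* is a set of exactly $k$ candidates. For any $W\subseteq C$, voter $i$ has *utility* $u_i(W)=|A_i\cap W|$, and $u(W)=(u_1(W),\dots,u_n(W))$ is the *welfare vector* of $W$.

In a *party-list* profile, any two ballots are equal or disjoint. A *party* consists of a non-empty ballot together with the voters who cast it.

**Definition 1.** A committee in a party-list election satisfies *lower quota* if every party with at least $\ell n/k$ voters and at least $\ell$ candidates receives at least $\ell$ seats, for all $\ell\ge1$.

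This is what proportional justified representation (PJR; Sánchez-Fernández et al., 2017) requires on party-list profiles. In particular, it follows from EJR and from the core. Note that parties may have fewer than $k$ candidates.

### 2.2 Election rules

A *rule* $f$ assigns to every election a non-empty set of winning committees. It *satisfies* a property if all its winning committees do. It is *anonymous* if renumbering the voters never changes the winners.

The *PAV score* of a set $W$ is
$$\mathrm{sc}(W)=\sum_{i=1}^n\Big(1+\frac12+\dots+\frac1{u_i(W)}\Big),$$
and PAV selects the committees of maximum score. Following Gölz and Yaghoubizade (2026), a committee $W$ satisfies *bounded PAV improvement* (BPI) if
$$\sum_{i\in N(c)}\frac1{u_i(W)+1}<\frac nk\qquad\text{for all }c\notin W.$$
The left side is the increase in score from adding $c$. The next fact is standard and goes back to Aziz et al. (2017).

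**Proposition 1.** *PAV satisfies BPI, and BPI implies lower quota.*

*Proof.* Let $W$ be a PAV committee, let $c\notin W$, and put $V=W\cup\{c\}$. Removing $d$ from $V$ lowers the score by $\sum_{i\in N(d)}1/u_i(V)$. These $k+1$ losses sum to at most $n$. By optimality of $W$, the loss for $c$ is the smallest, so it is at most $n/(k+1)$.

For the second claim, take a party with at least $\ell n/k$ voters, at least $\ell$ candidates, and fewer than $\ell$ seats. Adding one of its unelected candidates raises the score by at least $n/k$. ∎

### 2.3 Welfarist rules

**Definition 2** (Peters and Skowron, 2020). A rule $f$ is *welfarist* if for every $k$ there is a real-valued function $g_k$ on welfare vectors such that $f(P,k)$ always consists of the committees maximizing $g_k(u(W))$.

We make no assumptions about $g_k$. A welfarist rule is *proportional* if it satisfies lower quota in all party-list elections. PAV is a proportional welfarist rule.

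## 3 Large Elections

### 3.1 Forced comparisons

In this subsection we fix a proportional welfarist rule $f$, the numbers $n$ and $k$, and an integer $L\ge2$. We consider welfare vectors with entries in $\{0,\dots,L\}$, and we refer to a voter's utility as her *level*.

The *histogram* $h=(h_0,\dots,h_L)$ of a vector counts the voters at each level. Let $T_j(h)=h_j+\dots+h_L$. The PAV score depends only on the histogram:
$$\mathrm{sc}(h)=\sum_{j=1}^L \frac{T_j(h)}{j}.$$
Since $g_k$ need not be symmetric, we work with
$$G(h)=\max\{g_k(u): u\text{ has histogram }h\}.$$

Our first lemma generalizes the example from the introduction.

**Lemma 1.** *Let $Q\ge2$ be an integer with $kQ\ge n$. Let $a,b\in[L]$, and let $\beta\ge bQ$ be an integer. For a histogram $h$, put*
$$r=\beta+h_0+(kQ-n)+L^2Q.$$
*Suppose that $h_{b-1}\ge\beta$ and that $h_\ell\ge 2LQr$ for all $\ell\in[L]$. Let $h'$ arise from $h$ by moving $\beta$ voters from level $b-1$ to level $b$, and $aQ-1$ voters from level $a$ to level $a-1$. Then $G(h')>G(h)$.*

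*Proof.* Choose $u$ with histogram $h$ and $g_k(u)=G(h)$. We group the voters into parties according to their levels in $u$.

- One *rising* party consists of $\beta$ voters at level $b-1$ and has $b$ candidates.
- There are $r$ *small* parties. Each consists of $aQ-1$ voters at level $a$ and has $a$ candidates.
- Let $\nu_\ell$ be the number of voters still unassigned at level $\ell$. The $\nu_0$ voters at level $0$ cast empty ballots.
- For $\ell\in[L]$, the $\nu_\ell$ voters are split into $\lfloor \nu_\ell/(\ell Q)\rfloor$ *regular* parties, each with at least $\ell Q$ voters and exactly $\ell$ candidates.

This is possible because, for $\ell\in[L]$,
$$\nu_\ell\ge 2LQr-\beta-rLQ\ge r(LQ-1)\ge 3r\ge \ell Q.$$
In particular, there are at least $\lfloor 3r/Q\rfloor\ge r/Q+1$ regular parties at level $1$.

Next we count the candidates. Since $\sum_{\ell\ge1}\nu_\ell=n-\beta-r(aQ-1)-\nu_0$, their number is
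$$m=b+ra+\sum_{\ell=1}^L \ell\Big\lfloor\frac{\nu_\ell}{\ell Q}\Big\rfloor=b+\frac{n-\beta+r-\nu_0}{Q}-\rho,$$
where the rounding loss satisfies $0\le\rho<L^2$. Substituting the definition of $r$ and using $\nu_0\le h_0$ gives $m>k+b\ge k+1$. Using $\beta\ge bQ$ and $n\le kQ$ gives $m\le k+r/Q$.

Merging two regular parties at level $1$ into a single party with one candidate lowers $m$ by one. There are enough such parties to reach $m=k+1$.

In the resulting party-list election, every committee omits exactly one candidate. As $n/k\le Q$, lower quota requires that all candidates of the rising party and of the regular parties be elected. So a winning committee omits a candidate of a small party, and its welfare vector $u'$ has histogram $h'$. A committee omitting a candidate of the rising party has welfare vector $u$ and does not win. Hence $G(h')\ge g_k(u')>g_k(u)=G(h)$. ∎

We call the change from $h$ to $h'$ a *move*. It consists of a *gain* of size $\beta$ at level $b$, which increases $T_b$, and a *loss* of size $aQ-1$ at level $a$, which decreases $T_a$. When $\beta=bQ$, the move raises the PAV score by only $1/a$. This is why moves can realize nearly every improvement of the score.

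**Lemma 2.** *Let $s\ge1$ and $Q\ge4Ls$ be integers with $0\le kQ-n\le sQ$. Let $h$ and $h'$ be histograms such that*

1. *$h_0\le sQ$, and $h_\ell\ge 64L^4sQ^2$ for all $\ell\in[L]$;*
2. *$|T_j(h')-T_j(h)|\le sQ$ for all $j\in[L]$;*
3. *$\mathrm{sc}(h')\ge \mathrm{sc}(h)+2LQ$.*

*Then $G(h')>G(h)$.*

*Proof.* We construct a sequence of moves leading from $h$ to $h'$.

*Choosing gains and losses.* Put $\Delta_j=T_j(h')-T_j(h)$ and $x_j=\Delta_j/(jQ)$. Then $|x_j|\le s$ and $\sum_j x_j\ge2L$. Define
$$z_j=\lfloor x_j\rfloor-1\quad(j\ge2),\qquad z_1=-\sum_{j\ge2}z_j.$$
Because $\sum_{j\in[L]}(\lfloor x_j\rfloor-1)>\sum_jx_j-2L\ge0$, we have $z_j\le x_j-1$ for every $j$, including $j=1$. With $K=2Ls$, we also have $|z_j|<K$ for every $j$.

Let $w_1=K$, and let $w_j=2K$ for $j\ge2$. At level $j$ we use $w_j$ losses of size $jQ-1$ and $w_j+z_j\ge1$ gains of size $jQ$. We then enlarge one of these gains by
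$$e_j=\Delta_j-z_j\,jQ-w_j\ \ge\ jQ-4Ls\ \ge\ 0.$$
The net effect on $T_j$ is
$$(w_j+z_j)jQ+e_j-w_j(jQ-1)=\Delta_j.$$

*Pairing them.* Since $\sum_jz_j=0$, there are as many gains as losses. List the losses with those at level $1$ first, and list the gains with those at level $1$ last. Pair the two lists in order.

There are $K$ losses at level $1$ and more than $K$ gains at level $2$. So all losses at level $1$ occur strictly before the first gain at level $1$.

*Checking the hypotheses of Lemma 1.* The losses have total size at most $4L^3sQ$. The gains have total size at most $4L^3sQ+LsQ$. Therefore every $\beta$ is at most $Y=9L^3sQ$, and no entry of the histogram ever differs from its initial value by more than $Y$. At each move,
$$r\le Y+(sQ+Y)+sQ+L^2Q\le3Y,$$
while every level $\ell\in[L]$ holds at least
$$64L^4sQ^2-Y\ \ge\ 6LQY\ \ge\ 2LQr$$
voters.

If $b\ge2$, this also shows that level $b-1$ holds at least $\beta$ voters. If $b=1$, then no loss at level $1$ remains. The current number of voters at level $0$ therefore equals $h'_0$ plus the sizes of the remaining gains at level $1$, which is at least $\beta$.

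Thus Lemma 1 applies to every move, and $G$ increases strictly along the sequence. ∎

### 3.2 Every proportional welfarist rule follows PAV

When a profile is a small part of a large election, its number of seats is not fixed. PAV then behaves as if each seat had a price. We call a set $W\subseteq C$ *$\lambda$-optimal* if it maximizes
$$\mathrm{sc}(W)-\lambda|W|$$
over all subsets of $C$. Baychkov (2026) studies this penalized objective as a voting rule in its own right.

Let $P$ be a profile with $n_0$ voters and $m_0$ candidates, whose ballots have size at most $L$, where $L\ge2$. Fix a rational $q>0$ and integers $M\ge1$ and $\kappa\ge0$ with $\kappa q\le n_0$. Put
$$s=\big\lceil M(m_0+1)\max(n_0/q,\,L)\big\rceil,$$
and choose $t$ such that $Q=tq$ is an integer with $Q\ge4Ls$.

The *padded profile* $P^+$ is the union of the following parts, on disjoint sets of voters and candidates:

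- $M$ *copies* of $tP$;
- for each $\ell\in[L]$, exactly $65L^4sQ$ parties with $\ell Q$ voters and $\ell$ candidates each;
- $M(tn_0-\kappa Q)$ parties with $Q-1$ voters and one candidate each.

The parties form the *background*. Let $B$ be the number of background candidates. The last group of parties is chosen so that the total number of voters is
$$n=(M\kappa+B)\,Q. \tag{1}$$
The construction does not depend on the rule.

**Theorem 1.** *Let $f$ be a proportional welfarist rule, and let $0\le\lambda\le q-1/t$. Let $W^*$ be a $\lambda$-optimal set of $P$ with $|W^*|\ge\kappa$. Suppose that every set that is not $\lambda$-optimal falls short of the optimum by at least $\gamma>0$. Put $k=M|W^*|+B$.*

*Then the voters of $P^+$ can be numbered so that, for every $W\in f(P^+,k)$, fewer than $2Lq/\gamma$ copies receive a set that is not $\lambda$-optimal. If $f$ is anonymous, this holds for every numbering.*

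The bound on the number of exceptions does not depend on $M$.

*Proof.* Let $W_0$ be the committee consisting of $W^*$ in every copy together with all background candidates. Number the voters so that $u(W_0)$ maximizes $g_k$ among the vectors with its histogram $h'$. Let $W$ be a winning committee, with histogram $h$. Then
$$G(h)\ge g_k(u(W))\ge g_k(u(W_0))=G(h'). \tag{2}$$

We check the hypotheses of Lemma 2 other than condition 3. By (1),
$$kQ-n=M(|W^*|-\kappa)Q\in[0,sQ].$$
Every committee omits at most $Mm_0$ candidates, and every candidate has at most $\max(tn_0,LQ)$ supporters. There are at most $Mtn_0$ empty ballots. By the choice of $s$, at most $sQ$ voters either cast an empty ballot or approve an omitted candidate. Every other voter's utility equals the size of her ballot. Three bounds follow:

- $h_0\le sQ$;
- $h_\ell\ge65L^4sQ^2-sQ\ge64L^4sQ^2$ for all $\ell\in[L]$;
- both $T_j(h)$ and $T_j(h')$ lie between $0$ and $sQ$ below the number of ballots of size at least $j$, so they differ by at most $sQ$.

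In view of (2), condition 3 must fail. That is,
$$\mathrm{sc}(W_0)-\mathrm{sc}(W)<2LQ. \tag{3}$$

Now consider $\mathrm{sc}(V)-t\lambda|V|$ for sets $V$ of candidates of $P^+$. This quantity is a sum over the copies and the background parties. A background candidate always adds at least $Q-1\ge t\lambda$ to the score, so $W_0$ maximizes the term of each background party. It also maximizes the term of each copy, and a set that is not $\lambda$-optimal loses at least $t\gamma$ there.

Since $|W|=|W_0|$, the left side of (3) is at least $t\gamma$ times the number of exceptional copies. This number is therefore less than $2LQ/(t\gamma)=2Lq/\gamma$. ∎

## 4 Local Axioms

### 4.1 Definition and properties

Most proportionality axioms say that no group of voters has a justified complaint. Whether a complaint is justified depends on the group's ballots, on which of its candidates are elected, and on its size measured in quotas. The rest of the election does not matter. We turn this observation into a definition.

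An *axiom* is a set of pairs $(E,W)$, where $E$ is an election and $W$ is a committee for it. Pairs outside the set *violate* the axiom.

**Definition 3.** Let $E=(P,k)$ have candidate set $C$ and $n$ voters. A pair $(E',W')$ *contains* $(E,W)$ if, for some integer $t\ge1$ and after renaming candidates,

1. the quota of $E'$ is $tn/k$;
2. the candidates of $E'$ include $C$, and $W'\cap C=W$;
3. some $tn$ voters of $E'$ cast exactly the ballots of $tP$.

An axiom is *local* if every pair that contains a violation is itself a violation.

The other voters of $E'$ may approve any candidates, including those in $C$.

To illustrate, say that a non-empty group $S$ *can afford* a set $T$ of candidates if $|S|\ge|T|\,n/k$. For each axiom below, a violation consists of such a pair $(S,T)$ with an additional property.

- *The core* (Aziz et al., 2017): $u_i(T)>u_i(W)$ for all $i\in S$.
- *The $\alpha$-core* (Peters and Skowron, 2020): $u_i(T)>\max(\alpha\,u_i(W),1)$ for all $i\in S$.
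- *Full justified representation* (FJR; Peters, Pierczyński, and Skowron, 2021): $\min_{i\in S}u_i(T)>\max_{i\in S}u_i(W)$.
- *Full proportional justified representation* (FPJR; Kalayci, Liu, and Kempe, 2025): $\min_{i\in S}u_i(T)>|W\cap\bigcup_{i\in S}A_i|$.

In a containing pair, the $t|S|$ clones of $S$ can afford $T$ and have the same utilities as before. So all these axioms are local. The same argument applies to PJR, EJR, their "+" versions (Brill and Peters, 2023), and lower bounds on the average utility of cohesive groups. BPI is local too: cloning multiplies both sides of its inequality by $t$, and further voters can only increase the left side.

### 4.2 No proportional welfarist rule does better than PAV

**Theorem 2.** *For every local axiom $X$, the following are equivalent.*

1. *Some proportional welfarist rule satisfies $X$.*
2. *PAV satisfies $X$.*
3. *Every committee that satisfies BPI satisfies $X$.*

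*In particular, a local axiom that implies lower quota is satisfied by some welfarist rule if and only if it is satisfied by PAV.*

*Proof.* By Proposition 1, statement 3 implies statement 2, and statement 2 implies statement 1.

Suppose that statement 3 fails. Then some committee $W$, in an election $E$ with quota $q$, satisfies BPI and violates $X$. Let $f$ be any proportional welfarist rule. We show that $f$ violates $X$.

Form a profile $P$ from the profile of $E$ by adding, for each $c\in W$, exactly $\lceil q\rceil$ voters who approve only $c$. By BPI, we can choose $\lambda\in(0,q)$ such that adding any one candidate to $W$ raises the score by less than $\lambda$. The new voters do not affect these increases.

We claim that $W$ is the only $\lambda$-optimal set of $P$. A member of $W$ adds at least $q>\lambda$ to the score of any set that lacks it, so every $\lambda$-optimal set contains $W$. Any further member of such a set contributes at most what it would add to $W$, which is less than $\lambda$. This proves the claim.

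Apply Theorem 1 with $W^*=W$ and $\kappa=|W|$. The condition $\kappa q\le n_0$ holds because $\kappa q$ is the number of voters of $E$. Take $M\ge2Lq/\gamma$, and then take $t$ large enough. By (1), the padded election has quota exactly $tq$. Every committee that $f$ selects in it coincides with $W$ on at least one copy. So the padded election together with this committee contains $(E,W)$, and it violates $X$. ∎

Thus BPI is the strongest local axiom that a proportional welfarist rule can satisfy. To prove an impossibility for all such rules, it suffices to exhibit one committee in one election. The committee does not even have to be selected by PAV.

**Corollary 1.** *No welfarist rule satisfies FJR, FPJR, or the core. No proportional welfarist rule satisfies the $\alpha$-core for any $\alpha<2$.*

*Proof.* The first three axioms imply lower quota, so in each case it suffices to find a violation that satisfies BPI.

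Fix $y\ge2$. Take $y$ voters who share $y$ candidates and who each approve $y-1$ private candidates as well. One further voter approves $y^2$ other candidates. Let $k=y(y+1)$, so that the quota is $1/y$. Let $W$ consist of the shared candidates and those of the last voter.

A private candidate would add $1/(y+1)$ to the score, so BPI holds. The first $y$ voters can afford all $y^2$ candidates they approve. These would give each of them utility $2y-1$, whereas $W$ contains only $y$ of these candidates. This violates the first three axioms, and it violates the $\alpha$-core for large $y$. ∎

The statement about the core is due to Peters and Skowron (2020). Here it follows from an election with three voters. We include the corollary to show how Theorem 2 is used, and we do not claim that each of its cases is new.

## 5 Price Systems, Monotonicity, and Computation

### 5.1 No welfarist rule is priceable

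Give each voter one unit of money. A *payment system* for a committee $W$ consists of a price $p>0$ and payments from voters to members of $W$ whom they approve. Each member must receive exactly $p$, and no voter may exceed her budget. Note that $p\le n/k$.

The committee is *priceable* if it has a payment system in which the supporters of each unelected candidate keep at most $p$ in total. Priceable committees of size $k$ satisfy PJR (Peters and Skowron, 2020, Proposition 1). So a priceable welfarist rule would be proportional.

**Theorem 3.** *No welfarist rule is priceable. Moreover, for every proportional welfarist rule and every $\alpha$, there is an election with the following property: in every payment system for every winning committee, the supporters of some unelected candidate keep more than $\alpha p$.*

*Proof.* It suffices to prove the second statement. Fix an integer $j\ge2$ with $j>2\alpha$. Let $P$ have two voters who share $j$ candidates and who each approve one private candidate. Let $q=1/j$, and choose $\lambda$ with $1/(j+1)<\lambda<1/j$.

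A shared candidate always adds at least $2/(j+1)>\lambda$ to the score. Once all shared candidates are present, a private candidate adds only $1/(j+1)<\lambda$. So the shared candidates form the only $\lambda$-optimal set.

Apply Theorem 1 with $\kappa=j$ and large $M$ and $t$. The padded election has quota $t/j$, so $p\le t/j$. Every winning committee elects exactly the shared candidates in some copy. The $2t$ voters of this copy spend at most $jp\le t$, and so they keep at least $t$. The supporters of one of the two private candidates therefore keep at least $t/2\ge jp/2>\alpha p$. ∎

### 5.2 No anonymous proportional welfarist rule is committee monotone

A rule is *committee monotone* if, for $k<|C|$, every committee in $f(P,k)$ is contained in some committee in $f(P,k+1)$. Phragmén's sequential rule has this property and satisfies lower quota. Anonymous welfarist rules cannot have both.

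**Theorem 4.** *No anonymous proportional welfarist rule is committee monotone.*

*Proof.* Let $P$ have four ballots $\{a,b\}$, four ballots $\{a,c\}$, three ballots $\{b\}$, and three ballots $\{c\}$. The values of $\mathrm{sc}(W)-\lambda|W|$ are as follows.

| $W$ | $\emptyset$ | $\{a\}$ | $\{b\}$ or $\{c\}$ | $\{a,b\}$ or $\{a,c\}$ | $\{b,c\}$ | $\{a,b,c\}$ |
|---|---|---|---|---|---|---|
| $\lambda=7$ | 0 | **1** | 0 | −1 | 0 | −3 |
| $\lambda=5$ | 0 | 3 | 2 | 3 | **4** | 3 |

Build $P^+$ with $L=2$, $q=8$, $\kappa=1$, and $M=64$. Theorem 1 applies to this one profile at both prices, with $\gamma=1$.

A winning committee of size $M+B$ elects exactly $\{a\}$ in all but at most 31 copies. A winning committee of size $2M+B$ elects exactly $\{b,c\}$ in all but at most 31 copies. Some copy is exceptional for neither, so the first committee is not contained in the second. Committee monotonicity, applied $M$ times, would give a pair for which it is. ∎

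### 5.3 No anonymous proportional welfarist rule is easy to compute

Dong (2026) shows that it is NP-hard to find a Pareto-optimal committee satisfying justified representation. For welfarist rules, hardness does not need Pareto-optimality. The encoding below is the one Aziz et al. (2015) used for PAV.

**Theorem 5.** *For every anonymous proportional welfarist rule, finding a winning committee is NP-hard under Turing reductions.*

*Proof.* Finding a maximum independent set in a 3-regular graph is NP-hard (Garey and Johnson, 1979). Given such a graph, let the candidates be its vertices. For each edge, add a voter who approves its two endpoints.

If a vertex set $V$ spans $e(V)$ edges, then $\mathrm{sc}(V)=3|V|-e(V)/2$. For $\lambda=11/4$ we get
$$\mathrm{sc}(V)-\lambda|V|=\frac{|V|}{4}-\frac{e(V)}2.$$
Deleting an endpoint of a spanned edge increases this value. So the $\lambda$-optimal sets are the maximum independent sets, and we may take $\gamma=1/4$.

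Build $P^+$ with $L=2$, $q=3$, $\kappa=0$, $M=48$, and $t=8s$. Its size is polynomial in that of the graph. Compute a winning committee of size $Mj+B$ for each $j=0,\dots,m_0$. When $j$ is the independence number, Theorem 1 shows that some copy receives a maximum independent set. So we return the largest independent set received by any copy. ∎

## 6 The D'Hondt Method

Lower quota does not force agreement with PAV in every election. For instance, let $g_k$ be the PAV score rounded down to a multiple of $n/k^2$. If a committee violates BPI, then some swap raises its score by at least $n/k^2$ (Aziz et al., 2018). So this rule satisfies BPI and is proportional. For $k=1$, however, it ties all candidates unless one is approved unanimously.

Exact agreement follows from stronger assumptions. We call a welfarist rule *size-independent* if one function $g$ can serve as $g_k$ for all $k$. It is *homogeneous* if $f(tP,k)=f(P,k)$ for all $t$, $P$, and $k$. It *extends D'Hondt* if, on party-list profiles, it selects only committees allowed by the D'Hondt method, where a party that runs out of candidates receives no further seats.

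We use this last property only in elections with $k+1$ candidates. There it says that the omitted candidate belongs to a party with the smallest *ratio* of voters to candidates. An unapproved candidate counts as a party of ratio $0$. PAV has all three properties.

**Theorem 6.** *Let $f$ be a size-independent welfarist rule that extends D'Hondt. For every election $(P,k)$, there is a $t$ such that $f(tP,k)$ contains only PAV committees. In particular, if $f$ is homogeneous, it selects only PAV committees in every election.*

*Proof.* Let $L\ge1$ bound the ballot sizes, and consider committees $W$ and $W'$ with $\mathrm{sc}(W')>\mathrm{sc}(W)$. We can turn $u(W)$ into $u(W')$ by unit steps, moving each voter in only one direction. Let $U$ be the sum of $1/b$ over all up-steps from a level $b-1$ to $b$. Let $D$ be the sum of $1/a$ over all down-steps from a level $a$ to $a-1$. Then $U-D=\mathrm{sc}(W')-\mathrm{sc}(W)>0$.

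Choose an integer $s\ge1$ with $U/(s+1)\ge D/s$ for all such pairs of committees, and put $t=L!\,s(s+1)$. In $tP$, each step must be carried out for $t$ clones. We carry out an up-step to level $b$ in *portions* of $b(s+1)$ clones, and a down-step from level $a$ in portions of $as$ clones. There are $tU/(s+1)$ upward portions and $tD/s$ downward portions, so the former are at least as numerous.

We work through the up-steps one after another, and likewise through the down-steps. In each round we process one upward portion and, if any remain, one downward portion. We claim that $g$ increases strictly in every round. To see this, form the following party-list profile.

- The upward portion is a party with $b$ candidates, and so has ratio $s+1$.
- The downward portion is a party with $a$ candidates, and so has ratio $s$. If no downward portion remains, we add an unapproved candidate instead.
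- All other clones are grouped by their original voter and current level. A group at level $\ell\ge1$ is a party with $\ell$ candidates. Clones at level $0$ cast empty ballots.

Each party of the last kind has one of three forms. It consists of all $t$ clones of a voter, or of a positive multiple of $b(s+1)$ clones at level $b-1$ or $b$, or of a positive multiple of $as$ clones at level $a-1$ or $a$. Its ratio therefore exceeds $s$, unless it is a single unprocessed portion of the current down-step.

Let the committee size be one less than the number of candidates. A winning committee omits the unapproved candidate, if there is one. Otherwise it omits a candidate of an unprocessed portion of the current down-step, and we take that portion as the one processed in this round. In both cases, the winner has the next welfare vector. A committee omitting a candidate of the upward portion has the current welfare vector and does not win. This proves the claim.

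After the last round we have reached the welfare vector of $W'$ in $tP$. So $g$ strictly prefers $W'$ to $W$ there, and $W\notin f(tP,k)$. ∎

## 7 Conclusion

Among proportional rules, the choice to judge committees by utilities alone already determines which local guarantees are possible. They are the consequences of bounded PAV improvement, and Thiele's rule attains all of them at once. Any stronger local guarantee, such as FJR or the core, requires information beyond the welfare vector. So does priceability. The recent existence proof for the core uses payments (Becker, Greger, and Peters, 2026), and the penalized rule of Baychkov (2026) uses the number of seats filled.

Our results leave several questions open. Theorem 2 assumes lower quota, and we do not know exactly which local axioms become attainable without it. Our padded elections are large, and it would be interesting to know how closely a proportional welfarist rule must follow PAV in small ones. Theorems 4 and 5 assume anonymity, which may be unnecessary. Finally, Theorem 4 shows that no anonymous welfarist rule combines EJR with committee monotonicity. Whether any rule does so is a well-known open problem (Lackner and Skowron, 2023), which we do not settle.
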